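# A short proof that a random contingency table is close to the typical table

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a uniformly random $m\times n$ non-negative integer matrix with prescribed smooth row and column sums, where $n\ge m$. Barvinok proved that the sum of the entries of $D$ over any fixed positive fraction of the positions is, with overwhelming probability, within relative error $O(m^{-1/3}\ln n)$ of the same sum for a certain maximum entropy matrix, the typical table. We give a short elementary proof, which also reduces the error to $O\bigl(\sqrt{(\ln n)/m}\bigr)$. No estimate for the number of tables is quoted. The argument combines Kolmogorov's maximal inequality with the fact that evening out two row sums does not decrease the number of tables.

## 1. Introduction and the main result

**(1.1) Random tables and the typical table.** Fix positive integer vectors $R=(r_1,\ldots,r_m)$ and $C=(c_1,\ldots,c_n)$, each with coordinate sum $N$. We write $\Sigma(R,C)$ for the set of *contingency tables* with *margins* $(R,C)$, that is, of $m\times n$ non-negative integer matrices whose row sums are $R$ and whose column sums are $C$. Throughout, $D$ is a uniformly random element of $\Sigma(R,C)$. For the role of this distribution in statistics, see [DE85].

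The function
$$g(x)=(x+1)\ln(x+1)-x\ln x$$
is strictly concave for $x\ge0$. Hence exactly one non-negative real matrix $Z=(z_{ij})$ with margins $(R,C)$ maximizes $\sum_{i,j}g(z_{ij})$. It is called the *typical table*.

**(1.2) Smooth margins.** Let $0<\delta\le1$. Following [Ba10], we call the margins *$\delta$-smooth* if
$$\frac{\delta N}{m}\le r_i\le\frac N{\delta m}\quad\text{for all } i,\qquad \frac{\delta N}{n}\le c_j\le\frac N{\delta n}\quad\text{for all } j,\qquad \frac N{mn}\ge\delta .$$

**(1.3) Notation.** A *position* is a pair $(i,j)$ with $1\le i\le m$ and $1\le j\le n$. Given a set $S$ of positions and a matrix $Y=(y_{ij})$, we put $\sigma_S(Y)=\sum_{(i,j)\in S}y_{ij}$.

Our goal is the following result of Barvinok, Theorem 1.5 of [Ba10].

**(1.4) Theorem.** *For every $0<\delta\le1$ and $\kappa>0$ there is a positive integer $q=q(\delta,\kappa)$ with the following property. If $(R,C)$ are $\delta$-smooth margins with $n\ge m\ge q$, if $S$ is a set of at least $\delta mn$ positions, and if*
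$$\epsilon=\delta\,\frac{\ln n}{m^{1/3}}\le1,$$
*then*
$$\Pr\bigl\{(1-\epsilon)\sigma_S(Z)\le\sigma_S(D)\le(1+\epsilon)\sigma_S(Z)\bigr\}\ \ge\ 1-2n^{-\kappa n}.$$

We deduce it from a sharper statement, which applies to every $S$.

**(1.5) Theorem.** *Let $0<\delta\le1$, let $\kappa>0$, and put $\gamma=(31+3\sqrt\kappa)/\delta^3$. If $(R,C)$ are $\delta$-smooth margins with $n\ge m>5/\delta^2$, then for every set $S$ of positions*
$$\Pr\left\{\bigl|\sigma_S(D)-\sigma_S(Z)\bigr|\le\gamma N\sqrt{\frac{\ln n}m}\right\}\ \ge\ 1-2n^{-\kappa n}.$$

**(1.6) Earlier work.** The proof in [Ba10] compares $D$ with the matrix $X$ of independent geometric random variables with expectation $Z$. This idea, credited there to Hartigan (see also [BH10]), is our starting point as well. In [Ba10] it is supported by three further ingredients:

- The lower bound of [Ba09] for $|\Sigma(R,C)|$, which rests on the van der Waerden bound for permanents, matrix scaling and estimates for integrals of log-concave functions.
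- A separate treatment of the rows in which $Z$ has large entries.
- For $N$ superpolynomial in $mn$, a reduction to smaller margins. It uses lattice rounding, the volume estimates of [D+97] and a stability result for $Z$.

Brändén, Leake and Pak [BLP23] obtained a better lower bound for $|\Sigma(R,C)|$ from the theory of Lorentzian polynomials. Leake and Mohammadi Yekta [LY26] obtain bounds of this type for all totally unimodular systems, by proving a log-concavity theorem for numbers of integer points and applying Gurvits's capacity method. Such a bound can replace that of [Ba09], but the main difficulty then lies in the quoted result.

Lyu and Mukherjee [LM24] prove comparison inequalities close in form to our Proposition 3.3. They assume that the entries of $Z$ lie between two positive constants, which smoothness does not guarantee. For $m=n$, they lose a factor of $\exp\{O(n\ln n)\}$ using the counting bounds of [Ba09] and [BLP23]. Their direct probabilistic argument loses $\exp\{O(n^{3/2}\ln^2n)\}$, which is too much for Theorem 1.4.

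The proof below needs none of the three ingredients and treats all $N$ at once. Beyond calculus, it uses only the inequalities of Markov, Chebyshev and Kolmogorov.

**(1.7) The idea of the proof.** We do not ask that $X$ have margins $(R,C)$. We order the rows and columns by increasing sums and ask only that the *partial sums* of the margins not exceed those of $R$ and $C$. Margins with this property admit no more tables than $(R,C)$ do. By Kolmogorov's inequality, the partial sums for $X$ typically overshoot by $O(N/m)$. We make room for the overshoot by putting small numbers into a border of only $O(n)$ positions. It follows that, off the border, no event is more than $n^{O(n)}$ times as likely for $D$ as for $X$.

Large entries of $Z$ do no harm. Since the total of $D$ is fixed, it suffices to bound lower tails. These depend only on second moments, and $\sum z_{ij}^2$ is at most the largest row sum times the largest column sum.

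These two arguments appear to be new. The following auxiliary facts are known, and we reprove them.

- Lemma 3.1 is a form of the monotonicity of the number of tables in the dominance order, which is derived from properties of Kostka numbers in [Ba07]. The unimodality used in our proof of it is classical; see [St89].
- The location of the largest entries of $Z$, and a slightly stronger form of Part (3) of Lemma 2.1, go back to [B+10].
- Lemma 2.3 is a standard bound for non-negative random variables; see [Ma03].
- The fact that one row and one column of a table are determined by the other entries is put to similar use in [Sh10] and [LM24].

In Section 2, we collect the properties of $Z$ and $X$ that we need. In Section 3, we compare $D$ with $X$. In Section 4, we deduce Theorems 1.5 and 1.4.

## 2. Preliminaries: the typical table and the geometric matrix

From now on, the margins are $\delta$-smooth and $n\ge m>5/\delta^2$. Permuting the rows and the columns, we assume that
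$$r_1\le\ldots\le r_m\qquad\text{and}\qquad c_1\le\ldots\le c_n .$$
We put
$$V=\frac{2N^2}{\delta^2mn}.$$

**(2.1) Lemma.**

1. *All $z_{ij}$ are positive, and the numbers $\theta_{ij}=\ln(1+1/z_{ij})$ satisfy $\theta_{ij}=\lambda_i+\mu_j$ for some real $\lambda_1,\ldots,\lambda_m$ and $\mu_1,\ldots,\mu_n$.*
2. *We have $\sum_{i,j}z_{ij}(1+z_{ij})\le V$.*
3. *We have $z_{ij}\ge\delta^3N/(3mn)$ for all $i,j$.*

*Proof.* The derivative $g'(x)=\ln(1+1/x)$ is finite for $x>0$ and tends to $+\infty$ as $x\to0$. If $Z$ had a zero entry, a small step from $Z$ towards the positive matrix $(r_ic_j/N)$ would therefore increase $\sum g(z_{ij})$. So $Z$ is positive, and Part (1) is the Lagrange multiplier condition.

Since $z_{ij}$ is a strictly decreasing function of $\lambda_i+\mu_j$, the ordering of the margins forces $\lambda_m=\min_i\lambda_i$ and $\mu_n=\min_j\mu_j$. Thus
$$z_{ij}\le z_{in}\quad\text{and}\quad z_{ij}\le z_{mj}\qquad\text{for all } i,j. \tag{2.1.1}$$
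Consequently,
$$\sum_{i,j}z_{ij}^2\ \le\ \sum_{i,j}z_{in}z_{mj}\ =\ c_nr_m\ \le\ \frac V2 .$$
Also $\sum_{i,j}z_{ij}=N\le N^2/(\delta mn)\le V/2$, and Part (2) follows.

Let $u=\delta N/(mn)$, so that $u\ge\delta^2$. By (2.1.1), we have $z_{in}\ge r_i/n\ge u$ and $z_{mj}\ge c_j/m\ge u$. Since $\theta_{ij}=\theta_{in}+\theta_{mj}-\theta_{mn}\le\theta_{in}+\theta_{mj}$, we get
$$\frac1{z_{ij}}\ \le\ \Bigl(1+\frac1u\Bigr)^2-1\ =\ \frac1u\Bigl(2+\frac1u\Bigr)\ \le\ \frac3{\delta^2u},$$
which is Part (3). ∎

**(2.2) The geometric matrix.** Let $X=(x_{ij})$ have independent entries with
$$\Pr\{x_{ij}=k\}=\bigl(1-e^{-\theta_{ij}}\bigr)e^{-\theta_{ij}k}\qquad\text{for } k=0,1,\ldots$$
Then $x_{ij}$ has expectation $z_{ij}$ and variance $z_{ij}(1+z_{ij})$. From $\ln(1+x)\le x$ and $\sinh x\ge x$ for $x\ge0$, we obtain
$$\theta_{ij}z_{ij}\le1\qquad\text{and}\qquad \operatorname{Var}(\theta_{ij}x_{ij})=\left(\frac{\theta_{ij}/2}{\sinh(\theta_{ij}/2)}\right)^2\le1. \tag{2.2.1}$$

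**(2.3) Lemma.** *For every set $S$ of positions and every $s>0$,*
$$\Pr\{\sigma_S(X)\le\sigma_S(Z)-s\}\ \le\ \exp\left\{-\frac{s^2}{4V}\right\}.$$

*Proof.* We have $e^{-y}\le1-y+y^2/2$ for $y\ge0$, and $\mathbf E\,x_{ij}^2\le2z_{ij}(1+z_{ij})$. Hence for $t>0$,
$$\mathbf E\,e^{-tx_{ij}}\ \le\ \exp\bigl\{-tz_{ij}+t^2z_{ij}(1+z_{ij})\bigr\}.$$
By independence, Markov's inequality for $e^{-t\sigma_S(X)}$ and Part (2) of Lemma 2.1, the probability in question is at most $\exp\{-ts+t^2V\}$. We take $t=s/(2V)$. ∎

## 3. Comparing a random table with the geometric matrix

For a non-negative integer vector $A=(a_1,\ldots,a_m)$, not necessarily ordered, we write $A\preceq R$ if
$$a_1+\ldots+a_k\ \le\ r_1+\ldots+r_k\qquad\text{for } k=1,\ldots,m.$$
The relation $B\preceq C$ is defined in the same way. In the notation $\Sigma(A,B)$ we allow margins with zero coordinates.

**(3.1) Lemma.** *If $A\preceq R$ and $B\preceq C$ have the same coordinate sum, then*
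$$|\Sigma(A,B)|\le|\Sigma(R,C)|.$$

*Proof.* Let $w_1,\ldots,w_n$ be non-negative integers with sum $w$. For $k\in\mathbb Z$, let $p(k)$ be the number of integer vectors $(u_1,\ldots,u_n)$ with $0\le u_l\le w_l$ and with sum $k$. Clearly $p(k)=p(w-k)$. We claim that
$$p(k)\le p(k+1)\qquad\text{whenever } 2k<w, \tag{3.1.1}$$
or, equivalently, that $p(k)$ is a non-increasing function of $|k-w/2|$.

This is clear for one coordinate. Appending a coordinate with upper bound $v$ replaces $p$ by $\tilde p(k)=p(k)+\ldots+p(k-v)$, so that
$$\tilde p(k+1)-\tilde p(k)=p(k+1)-p(k-v).$$
If $2k<w+v$, then $(k+1)+(k-v)\le w$, so $k+1$ is at least as close to $w/2$ as $k-v$ is. The difference is then non-negative, and (3.1.1) follows by induction.

Suppose now that $a_i<a_j$, and let $A'$ be obtained from $A$ by moving one unit from $a_j$ to $a_i$. Then
$$|\Sigma(A,B)|\le|\Sigma(A',B)|. \tag{3.1.2}$$
Indeed, once all other rows are fixed, rows $i$ and $j$ must add up to a given vector $(w_1,\ldots,w_n)$ with sum $a_i+a_j>2a_i$. They can be chosen in $p(a_i)$ ways for $A$ and in $p(a_i+1)$ ways for $A'$, so (3.1.1) applies.

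We turn to the statement of the lemma. Adding $N-\sum_ia_i$ to the entry in position $(m,n)$ is an injective operation which changes only the last coordinates of $A$ and $B$. So we may assume that both vectors have sum $N$.

If $A\ne R$, let $i$ be the first index with $a_i<r_i$ and let $j$ be the first index with $a_j>r_j$. As $A\preceq R$, we have $i<j$, and hence
$$a_i<r_i\le r_j<a_j.$$
Thus (3.1.2) applies. We have $A'\preceq R$, because $a'_k\le r_k$ for $k<j$ and the partial sums of length at least $j$ are unchanged. Moreover, $\sum_k|a_k-r_k|$ has decreased. Repeating this step, we transform $A$ into $R$ without decreasing the number of tables. We then transform $B$ into $C$ in the same way. ∎

**(3.2) The border and the core.** Let
$$K=\left\lceil\frac4{\delta^2}\right\rceil,\qquad L=\left\lceil\frac{4n}{\delta^2m}\right\rceil,\qquad \Delta=\frac{3N}{\delta m}.$$
The *border* $H$ is the set of positions $(i,j)$ with $i\le K$ or $j\le L$. We put $h=|H|$ and denote the set of remaining positions by $Q$. The *core* $Y^\circ$ of a matrix $Y$ is its restriction to $Q$.

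We have $K\le5/\delta^2<m$ and $L\le5n/(\delta^2m)<n$. Therefore,
$$h\le Kn+Lm\le\frac{10n}{\delta^2}\qquad\text{and}\qquad \sigma_H(Z)\le Kr_m+Lc_n\le\frac{10N}{\delta^3m}. \tag{3.2.1}$$
We also have $K-1\ge3/\delta^2$ and $L-1\ge3n/(\delta^2m)$. Therefore,
$$r_2+\ldots+r_K\ge\Delta\qquad\text{and}\qquad c_2+\ldots+c_L\ge\Delta. \tag{3.2.2}$$

We will use Kolmogorov's inequality; see Section IX.7 of [Fe68]. It states that if $\xi_1,\ldots,\xi_d$ are independent random variables with zero expectations and finite variances, then for any $\Delta>0$,
$$\Pr\Bigl\{\max_{k\le d}|\xi_1+\ldots+\xi_k|\ge\Delta\Bigr\}\ \le\ \Delta^{-2}\sum_{k=1}^d\operatorname{Var}\xi_k .$$

**(3.3) Proposition.** *For every non-negative integer array $W$ indexed by $Q$,*
$$\Pr\{D^\circ=W\}\ \le\ n^{54n/\delta^2}\,\Pr\{X^\circ=W\}.$$

*Proof.* We may assume that $W=Y^\circ$ for some table $Y=(y_{ij})\in\Sigma(R,C)$, since otherwise the left-hand side is zero.

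*Step 1: there are many good cores.* For a non-negative integer array $U=(u_{ij})$ indexed by $Q$, let
$$\ell(U)=\sum_{(i,j)\in Q}\theta_{ij}(u_{ij}-z_{ij}).$$
We call $U$ *good* if $\ell(U)\ge-3n$ and, for every $k$,
$$\sum_{(i,j)\in Q,\ i\le k}(u_{ij}-z_{ij})\le\Delta\qquad\text{and}\qquad\sum_{(i,j)\in Q,\ j\le k}(u_{ij}-z_{ij})\le\Delta. \tag{3.3.1}$$
Let $G$ be the set of good arrays. It is finite by (3.3.1).

By (2.2.1), the variance of $\ell(X^\circ)$ is at most $mn\le n^2$. Chebyshev's inequality gives $\Pr\{\ell(X^\circ)<-3n\}\le1/9$. Next we apply Kolmogorov's inequality to the centered row sums of $X^\circ$, and separately to its centered column sums. By Part (2) of Lemma 2.1, each of the two families of inequalities in (3.3.1) fails with probability at most
$$\frac V{\Delta^2}=\frac{2m}{9n}\le\frac29.$$
Hence $\Pr\{X^\circ\in G\}\ge4/9>1/3$.

Since $\theta_{ij}=\lambda_i+\mu_j$ and the matrices $Y$ and $Z$ have the same margins, $\sum_{i,j}\theta_{ij}(y_{ij}-z_{ij})=0$. By (2.2.1),
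$$\ell(W)=\sum_{(i,j)\in H}\theta_{ij}(z_{ij}-y_{ij})\le h .$$
As a function of $U$, the probability $\Pr\{X^\circ=U\}$ is proportional to $e^{-\ell(U)}$. So every good $U$ is at most $e^{h+3n}$ times as likely as $W$, and
$$\frac13\ \le\ |G|\,e^{h+3n}\,\Pr\{X^\circ=W\}. \tag{3.3.2}$$

*Step 2: good cores give many tables.* Let us extend a good array to an $m\times n$ matrix by filling the border with arbitrary integers from the interval $[0,N/n^4]$. Each border entry can be chosen in $\lfloor N/n^4\rfloor+1\ge(N+1)/n^4$ ways. The total of the border is at most
$$\frac N{n^2}\ \le\ \frac{\delta N}n\ \le\ \min\{r_1,c_1\}.$$

Let $(A,B)$ be the margins of the resulting matrix. For $k\le K$, the first $k$ rows lie in the border, so $a_1+\ldots+a_k\le r_1$. For $k>K$, inequalities (3.3.1) and (3.2.2) give
$$a_1+\ldots+a_k\ \le\ r_1+\Delta+(r_{K+1}+\ldots+r_k)\ \le\ r_1+\ldots+r_k .$$
Thus $A\preceq R$, and likewise $B\preceq C$.

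The coordinates of $A$ and $B$ lie between $0$ and $N$, and one of them is determined by the others. So at most $(N+1)^{m+n-1}$ pairs $(A,B)$ occur. Applying Lemma 3.1 to each pair, we obtain
$$|G|\left(\frac{N+1}{n^4}\right)^h\ \le\ (N+1)^{m+n-1}\,|\Sigma(R,C)|. \tag{3.3.3}$$

*Step 3: few tables have core $W$.* The first row and the first column of a table in $\Sigma(R,C)$ occupy $m+n-1$ positions of the border, and they are determined by the other entries. Hence at most $(N+1)^{h-(m+n-1)}$ tables have core $W$. By (3.3.3) and (3.3.2),
$$\Pr\{D^\circ=W\}\ \le\ \frac{(N+1)^{h-(m+n-1)}}{|\Sigma(R,C)|}\ \le\ \frac{n^{4h}}{|G|}\ \le\ 3n^{4h}e^{h+3n}\,\Pr\{X^\circ=W\}.$$
The powers of $N+1$ have cancelled, which is why no bound on $N$ is needed. Finally, since $n\ge3$, we get from (3.2.1) that
$$3n^{4h}e^{h+3n}\ \le\ n^{5h+4n}\ \le\ n^{54n/\delta^2}.\qquad ∎$$

## 4. Proofs of Theorems 1.5 and 1.4

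**(4.1) Proof of Theorem 1.5.** Let
$$\eta=N\sqrt{\frac{\ln n}m}\qquad\text{and}\qquad s=\frac{21+3\sqrt\kappa}{\delta^3}\,\eta .$$
By (3.2.1), we have $\gamma\eta\ge s+\sigma_H(Z)$. Hence the inequality $\sigma_S(D)<\sigma_S(Z)-\gamma\eta$ implies
$$\sigma_{S\cap Q}(D)\ \le\ \sigma_S(D)\ \le\ \sigma_S(Z)-\sigma_H(Z)-s\ \le\ \sigma_{S\cap Q}(Z)-s .$$
The event $\sigma_{S\cap Q}(D)\le\sigma_{S\cap Q}(Z)-s$ depends only on the core of $D$. Summing Proposition 3.3 over the cores for which it holds, and applying Lemma 2.3 to $S\cap Q$, we get
$$\Pr\{\sigma_S(D)<\sigma_S(Z)-\gamma\eta\}\ \le\ n^{54n/\delta^2}\exp\left\{-\frac{s^2}{4V}\right\}\ \le\ n^{-\kappa n}. \tag{4.1.1}$$
The last step holds because
$$\frac{s^2}{4V}=\frac{(21+3\sqrt\kappa)^2}{8\delta^4}\,n\ln n\ \ge\ \left(\frac{54}{\delta^2}+\kappa\right)n\ln n .$$

Let $S'$ be the complement of $S$. The entries of $D$ and those of $Z$ both add up to $N$, so
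$$\sigma_S(D)-\sigma_S(Z)=\sigma_{S'}(Z)-\sigma_{S'}(D).$$
Thus (4.1.1), applied to $S'$, gives $\Pr\{\sigma_S(D)>\sigma_S(Z)+\gamma\eta\}\le n^{-\kappa n}$. Adding the two bounds proves the theorem. ∎

**(4.2) Proof of Theorem 1.4.** Let $\gamma$ be as in Theorem 1.5 and let
$$q=\left\lceil(3\gamma/\delta^5)^6\right\rceil,$$
so that $q>5/\delta^2$. Since $|S|\ge\delta mn$, Part (3) of Lemma 2.1 gives $\sigma_S(Z)\ge\delta^4N/3$. For $n\ge m\ge q$ we therefore have
$$\epsilon\,\sigma_S(Z)\ \ge\ \frac{\delta^5m^{1/6}}3\cdot\frac{N\ln n}{\sqrt m}\ \ge\ \gamma N\sqrt{\frac{\ln n}m},$$
and Theorem 1.5 gives the required bound. ∎

## References

[Ba07] A. Barvinok, *Brunn–Minkowski inequalities for contingency tables and integer flows*, Advances in Mathematics **211** (2007), 105–122; arXiv:math/0603655.

[Ba09] A. Barvinok, *Asymptotic estimates for the number of contingency tables, integer flows, and volumes of transportation polytopes*, International Mathematics Research Notices **2009** (2009), 348–385.

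[Ba10] A. Barvinok, *What does a random contingency table look like?*, Combinatorics, Probability and Computing **19** (2010), 517–539; arXiv:0806.3910.

[BH10] A. Barvinok and J.A. Hartigan, *Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes*, Advances in Applied Mathematics **45** (2010), 252–289.

[B+10] A. Barvinok, Z. Luria, A. Samorodnitsky, and A. Yong, *An approximation algorithm for counting contingency tables*, Random Structures & Algorithms **37** (2010), 25–66; arXiv:0803.3948.

[BLP23] P. Brändén, J. Leake, and I. Pak, *Lower bounds for contingency tables via Lorentzian polynomials*, Israel Journal of Mathematics **253** (2023), 43–90; arXiv:2008.05907.

[DE85] P. Diaconis and B. Efron, *Testing for independence in a two-way table: new interpretations of the chi-square statistic*, The Annals of Statistics **13** (1985), 845–913.

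[D+97] M. Dyer, R. Kannan, and J. Mount, *Sampling contingency tables*, Random Structures & Algorithms **10** (1997), 487–506.

[Fe68] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, third edition, Wiley, New York, 1968.

[LY26] J. Leake and M. Mohammadi Yekta, *Log-concavity and approximate counting for totally unimodular polytopes*, preprint arXiv:2609.39917 (2026).

[LM24] H. Lyu and S. Mukherjee, *Large random matrices with given margins*, preprint arXiv:2407.14942 (2024).

[Ma03] A. Maurer, *A bound on the deviation probability for sums of non-negative random variables*, Journal of Inequalities in Pure and Applied Mathematics **4** (2003), Article 15.

[Sh10] A. Shapiro, *Bounds on the number of integer points in a polytope via concentration estimates*, preprint arXiv:1011.6252 (2010).

[St89] R.P. Stanley, *Log-concave and unimodal sequences in algebra, combinatorics, and geometry*, Annals of the New York Academy of Sciences **576** (1989), 500–535.
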